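\documentclass[12pt]{article}

\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\rca}{\mathsf{RCA}_0}
\newcommand{\wkl}{\mathsf{WKL}_0}
\newcommand{\aca}{\mathsf{ACA}_0}
\newcommand{\HL}{\mathsf{HL}}
\newcommand{\SP}{\mathsf{SP}}
\newcommand{\nat}{\mathbb N}
\newcommand{\F}{\mathbb F}
\newcommand{\eps}{\varepsilon}
\newcommand{\seq}[2]{\langle #1_{#2}\rangle_{#2\in\nat}}
\newcommand{\nm}[2]{\lVert #1\rVert_{#2}}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{question}[thm]{Question}

\begin{document}

\title{Reverse Mathematics and the Hopkins--Levitzki Theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The Hopkins--Levitzki theorem says that every left Artinian ring is left Noetherian. We prove that its logical strength lies strictly between $\wkl$ and $\aca$, although its commutative case is known to be equivalent to $\wkl$. Section~\ref{secrad} develops the structure theory that is available in $\wkl$, including the Wedderburn--Artin theorem. Section~\ref{secnil} proves cone avoidance for the Hopkins--Levitzki theorem. An extension theorem for finite nilpotent algebras occupies Section~\ref{secext}, and Section~\ref{sechl} uses it to build a computable ring that is left Artinian but not left Noetherian in an $\omega$-model of $\wkl$.
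\end{abstract}

In reverse mathematics, the strength of a theorem is measured by the set existence axioms needed to prove it. We work over $\rca$, whose main axioms are $\Delta^0_1$ comprehension and $\Sigma^0_1$ induction. Requiring every infinite binary tree to have a path gives $\wkl$, and allowing arithmetical comprehension gives the stronger system $\aca$. Simpson \cite{simpson} is our reference for these systems. The classical theorems of ring theory that are not provable in $\rca$ have usually turned out to be equivalent to $\wkl$ or to $\aca$. We show that the theorem of Hopkins \cite{hopkins} and Levitzki \cite{levitzki} is equivalent to neither.

The study of countable rings in this setting goes back to Friedman, Simpson, and Smith \cite{fss}. The closest work to ours is that of Conidis on the statement that every commutative Artinian ring is Noetherian. He showed that it implies $\wkl$ and follows from $\aca$ \cite{conidis1}, and later closed the gap by proving it in $\wkl$ \cite{conidis2}. As far as we know, the same gap has remained open for arbitrary rings. Theorem~\ref{main} shows that in this case both bounds are strict. It gives the same answer for Hopkins's theorem that every left Artinian ring is semiprimary.

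Rings are countable and associative, with $1\neq0$, and need not be commutative. A ring is coded as a subset of $\nat$ together with its operations. Ideals and left ideals are always sets, and an ideal with no qualifier is two-sided. Expressions such as $x\in Ry$ and $x\in J^n$ abbreviate $\Sigma^0_1$ formulas and carry no claim that the corresponding sets exist. We put $J^0=R$.

\section{Chains of left ideals}\label{secchain}

We first state the principles to be studied, and then replace descending chains of left ideals by sequences of ring elements.

\begin{defn}$(\rca)$
A ring $R$ is {\sl left Artinian} if there is no sequence $\seq Lk$ of left ideals with $L_{k+1}\subsetneq L_k$ for all $k$. It is {\sl left Noetherian} if there is no such sequence with $L_k\subsetneq L_{k+1}$ for all $k$. An ideal $J$ is {\sl nil} if each of its elements is nilpotent, and {\sl nilpotent} if $J^n=0$ for some $n$. The ring $R$ is {\sl semiprime} if $xRx=0$ implies $x=0$. It is {\sl semisimple} if it is isomorphic to a finite product of matrix rings over division rings, and {\sl semiprimary} if it has a nilpotent ideal $J$ with $R/J$ semisimple.
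\end{defn}

The two forms of the Hopkins--Levitzki theorem that concern us are the following.
\begin{itemize}
\item[$\HL$:] Every left Artinian ring is left Noetherian.
\item[$\SP$:] Every left Artinian ring is semiprimary.
\end{itemize}

\begin{defn}$(\rca)$
A sequence $\seq yk$ of elements of $R$ is {\sl falling} if
\[
y_k\notin Ry_{k+1}+\dots+Ry_n\qquad\text{for all }k<n.
\]
\end{defn}

Using compactness to pass from $\Sigma^0_1$ ideals to sets is familiar from the commutative theory \cite{fss,dlm,conidis2}. We need it in the following form.

\begin{lemma}\label{falling}$(\rca)$
A ring that is not left Artinian has a falling sequence. If $\wkl$ holds, then a ring with a falling sequence is not left Artinian.
\end{lemma}

\begin{proof}
Given a strictly descending chain $\seq Lk$, let $y_k$ be the least element of $L_k\setminus L_{k+1}$. All later terms lie in $L_{k+1}$, so the sequence is falling.

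Now let $\seq yk$ be falling. Treat the statements $x\in L_k$ as propositional atoms. Write down formulas saying that each $L_k$ is closed under addition and left multiplication, that $L_{k+1}\subseteq L_k$, and that $y_k\in L_k\setminus L_{k+1}$. Any finite set of these formulas is satisfied by making $x\in L_k$ true exactly when $x\in Ry_k+\dots+Ry_n$ for some $n\geq k$. The finite part of this assignment that we need exists by bounded $\Sigma^0_1$ comprehension \cite[Theorem II.3.9]{simpson}. Propositional compactness, which holds in $\wkl$ \cite[Theorem IV.3.3]{simpson}, supplies the chain.
\end{proof}

There are two simple ways to certify that a sequence is falling.

\begin{lemma}\label{certify}$(\rca)$
A sequence $\seq yk$ is falling if either of the following holds.
\begin{enumerate}
\item For all $k<n$ there is a $v$ such that $y_kv\neq0$ and $y_jv=0$ for $k<j\leq n$.
\item There is a nil ideal $J$ such that $y_k\neq0$ and $y_{k+1}\in Jy_k$ for all $k$.
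\end{enumerate}
\end{lemma}

\begin{proof}
Suppose $y_k=r_{k+1}y_{k+1}+\dots+r_ny_n$. Under (1), multiplying on the right by $v$ gives a contradiction. Under (2), $\Sigma^0_1$ induction shows that $y_k=ay_k$ for some $a\in J$. Then $y_k=a^my_k$ for all $m$, so $y_k=0$.
\end{proof}

\section{Radicals and semisimple quotients}\label{secrad}

This section shows that $\wkl$ suffices to construct the radical of a left Artinian ring and to describe the quotient. For commutative rings, this is part of the structure theorem of Conidis \cite{conidis2}. For noncommutative rings, Wu has obtained the matrix decomposition in $\rca$ when the ring is given as a finite direct sum of simple left ideals \cite{wu1}, and has analyzed semiperfect and perfect rings \cite{wu2}. Our only hypothesis is the chain condition.

We begin by finding idempotents. The computation in the next proof comes from the usual proof of Dischinger's theorem \cite{dischinger}.

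\begin{lemma}\label{idem}$(\wkl)$
If $R$ is left Artinian and $x\in R$ is not nilpotent, then $Rx$ contains a nonzero idempotent.
\end{lemma}

\begin{proof}
By Lemma~\ref{falling}, the powers of an element $y$ never form a falling sequence. So $y^i=gy^{i+1}$ for some $i\geq1$ and $g\in R$, and then $y^m=g^my^{2m}$ for all $m\geq i$. Apply this to $x$, and then to the multiplier $g$ obtained for $x$. For large $m$, we get $a=x^m$ and elements $b,c$ with $a=ba^2$ and $b=cb^2$. Hence
\[
ca=cb^2a^3=ba^3=a^2\qquad\text{and}\qquad cba=cb^2a^2=ba^2=a.
\]
Put $h=c-a$. Then $ha=0$, so $h^2=hc$, which gives $h^2ba=0$ and $h^2b^2=hb$. The last equation implies $h^ib^i=hb$ for all $i\geq1$. Choosing $i\geq1$ and $g'$ with $h^i=g'h^{i+1}$, we find
\[
a-aba=hba=h^ib^ia=g'h^{i+1}b^ia=g'h^2ba=0.
\]
Since $a\neq0$, the element $ba$ of $Rx$ is a nonzero idempotent.
\end{proof}

A {\sl partition} is a finite set of nonzero, pairwise orthogonal idempotents with sum $1$. A nonzero idempotent $e$ is {\sl primitive} if the only idempotents of $eRe$ are $0$ and $e$.

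\begin{lemma}\label{partition}$(\wkl)$
Every left Artinian ring has a partition whose members are primitive.
\end{lemma}

\begin{proof}
Suppose not. Starting with $E_0=\{1\}$, define partitions by recursion. Given $E_k$, search for an $e\in E_k$ and an idempotent $y_k\in eRe$ other than $0$ and $e$. Form $E_{k+1}$ by replacing $e$ with $y_k$ and $e-y_k$.

Fix $k<n$ and put $v_{k+1}=y_k$. For $j>k$, put $v_{j+1}=v_j-y_j$ if $v_j$ is the member of $E_j$ that is replaced, and put $v_{j+1}=v_j$ otherwise. Then $v_j\in E_j$, $v_jv_{j+1}=v_{j+1}$, and $y_jv_{j+1}=0$. Thus $y_kv_{n+1}=v_{n+1}\neq0$, while $y_jv_{n+1}=0$ for $k<j\leq n$. By Lemma~\ref{certify}, $\seq yk$ is falling, contrary to Lemma~\ref{falling}.
\end{proof}

\begin{thm}\label{structure}$(\wkl)$
Let $R$ be left Artinian. There are a nil ideal $J$ and a partition $\{e_1,\dots,e_n\}$ such that
\begin{enumerate}
\item if $x\in Re_i$ and $x\notin J$, then $e_i\in Rx$, and
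\item $R/J$ is semisimple.
\end{enumerate}
\end{thm}

\begin{proof}
Take the partition from Lemma~\ref{partition}. Call $x$ {\sl radical} if $Rx$ contains no nonzero idempotent. This is a $\Pi^0_1$ property, and by Lemma~\ref{idem} it holds exactly when every element of $Rx$ is nilpotent. Radical elements are closed under left multiplication. They are closed under right multiplication because $rxs$ is nilpotent whenever $srx$ is. They are also closed under addition. Indeed, suppose $x,y$ are radical and $f=r(x+y)$ is idempotent. Then $u=1-rx$ is a unit, and so is $1-f=u(1-u^{-1}ry)$. Hence $f=0$.

Suppose $x\in Re_i$ is not radical, and let $f\in Rx$ be a nonzero idempotent. Since $fe_i=f$, the element $e_if$ is an idempotent of $e_iRe_i$, and it is nonzero because $fe_if=f$. So $e_i=e_if\in Rx$. This will give (1).

Write $i\sim j$ if there are $p\in e_iRe_j$ and $q\in e_jRe_i$ with $qp=e_j$ and $pq=e_i$. This equivalence relation exists by bounded $\Sigma^0_1$ comprehension, and we can choose witnesses $p_{ij},q_{ij}$ for all related pairs. If some $p\in e_iRe_j$ is not radical, the preceding paragraph gives a $q\in e_jRe_i$ with $qp=e_j$. Then $pq$ is a nonzero idempotent of $e_iRe_i$, so $i\sim j$. Thus every element of $e_iRe_j$ is radical when $i\not\sim j$.

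When $i\sim j$, an element $x$ of $e_iRe_j$ is radical exactly when $q_{ij}x$ is. This happens exactly when $q_{ij}x$ is nilpotent, since a nonradical element of $e_jRe_j$ has a left inverse in that ring. Finally, an arbitrary $x$ is radical exactly when all the $e_ixe_j$ are. So being radical is also a $\Sigma^0_1$ property, and the radical elements form a nil ideal $J$ by $\Delta^0_1$ comprehension.

Now compute modulo $J$. Each $D_c=e_c(R/J)e_c$ is a division ring, as its nonzero elements have left inverses. Let $c$ range over representatives of the $\sim$-classes, and send $x$ to the family of matrices $(p_{ci}xq_{cj})_{i,j\sim c}$ over the rings $D_c$. Since $q_{cj}p_{cj}=e_j$, and $e_iRe_j\subseteq J$ for $i\not\sim j$, this is a ring homomorphism. Its inverse sends a family $(a^c_{ij})$ to $\sum q_{ci}a^c_{ij}p_{cj}$. This proves (2).
\end{proof}

We call $J$ the {\sl radical} of $R$. A semisimple ring has no nonzero nil ideal, so $R$ is semiprimary exactly when its radical is nilpotent. Theorem~\ref{structure} already determines the strength of the Wedderburn--Artin theorem.

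\begin{thm}\label{wa}$(\rca)$
The following are equivalent:
\begin{enumerate}
\item $\wkl$.
\item Every semiprime left Artinian ring is semisimple.
\end{enumerate}
Moreover, $\SP$ implies $\wkl$.
\end{thm}

\begin{proof}
Assume (1), and let $R$ be semiprime and left Artinian, with radical $J$. If $y_0\in J$ is nonzero, we can recursively choose $r_k$ so that $y_{k+1}=y_kr_ky_k$ is nonzero. This sequence is falling by Lemma~\ref{certify}, which is impossible. So $J=0$, and (2) follows from Theorem~\ref{structure}.

For the reversals, we use the theorem of Downey, Lempp, and Mileti \cite{dlm} that $\wkl$ is equivalent to the statement that a commutative ring with no nonzero proper ideal is a field. Such a ring is Artinian. It is also a domain, since the annihilator of each element exists. Under either (2) or $\SP$ it is therefore semisimple, and a semisimple commutative domain is a field.
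\end{proof}

The next lemma reduces $\HL$ to the nilpotence of the radical. We will apply it only in $\aca$ and in $\omega$-models, where the additional induction is available.

\begin{lemma}\label{sptohl}$(\wkl+\Sigma^0_2\text{-}\mathsf{IND})$
A left Artinian ring with nilpotent radical is left Noetherian. Consequently, $\SP$ implies $\HL$.
\end{lemma}

\begin{proof}
Let $J$ and $e_1,\dots,e_n$ be as in Theorem~\ref{structure}, and suppose $\seq Lk$ is a strictly ascending chain of left ideals. The $\Pi^0_2$ formula
\[
\forall k\,\exists l\,\exists x\,(x\in J^i\land x\in L_l\setminus L_k)
\]
holds for $i=0$ and fails when $J^i=0$. So there is an $i$ such that it holds for $i$ and fails for $i+1$. Fix $k_0$ with $J^{i+1}\cap L_l\subseteq L_{k_0}$ for all $l$. Recursively choose $k_0<k_1<\cdots$ and $y_m\in J^i$ with $y_m\in L_{k_{m+1}}\setminus L_{k_m}$. Replacing $y_m$ by a suitable summand of $e_1y_m+\dots+e_ny_m$, we may assume that $y_m=f_my_m$ for some member $f_m$ of the partition.

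Let $r\in R$. If $rf_m\in J$, then $ry_m\in J^{i+1}\cap L_{k_{m+1}}\subseteq L_{k_0}$. Otherwise $f_m\in Rrf_m$, and so $y_m\in Rry_m$.

The sequence $\seq ym$ is not falling, so there is a relation $r_my_m+\dots+r_ty_t=0$ with $r_m=1$. Let $l$ be greatest with $r_ly_l\notin L_{k_0}$; it exists because $y_m\notin L_{k_0}$. Every other term of the relation lies in $L_{k_l}$, so $r_ly_l$ does too. Then $y_l\in Rr_ly_l\subseteq L_{k_l}$, a contradiction.
\end{proof}

\section{Nilpotence of the radical}\label{secnil}

By the preceding section, what remains is to obtain a falling sequence from a nil ideal that is not nilpotent. We show that $\aca$ can do this, and then that it can be done without computing any prescribed noncomputable set. As in Conidis \cite{conidis2}, annihilators are the main tool.

Given an ideal $J$, call $v\in R$ {\sl long} if $J^nv\neq0$ for every $n$. Thus $1$ is long exactly when $J$ is not nilpotent.

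\begin{lemma}\label{long}
Suppose $J^nv_n\neq0$ for every $n$, but no $v_n$ is long. Then there is a falling sequence computable from $R$ and $\seq vn$.
\end{lemma}

\begin{proof}
At step $k$, search for $y_k\in R$ and $n_k\in\nat$ such that $y_kv_{n_k}\neq0$ and $y_kv_{n_j}=0$ for all $j<k$. The search succeeds: for large $n$ we have $J^nv_{n_j}=0$ for all $j<k$, while $J^nv_n\neq0$. By Lemma~\ref{certify}, $\seq yk$ is falling.
\end{proof}

If $y$ is long, then for each $n$ we can search for an $a_n\in J$ with $J^na_ny\neq0$. Applying Lemma~\ref{long} to the elements $a_ny$ shows that either $Jy$ contains a long element or there is a falling sequence computable from $R$ and $J$.

\begin{thm}\label{upper}$(\aca)$
$\SP$ and $\HL$ hold.
\end{thm}

\begin{proof}
Lemma~\ref{long} and the remark following it can be proved in $\aca$. Let $R$ be left Artinian, so that it has no falling sequence, and suppose its radical $J$ is not nilpotent. The set of long elements exists by arithmetical comprehension. Starting with $y_0=1$, we can therefore choose long elements $y_{k+1}\in Jy_k$. They form a falling sequence by Lemma~\ref{certify}, a contradiction. This proves $\SP$, and $\HL$ follows by Lemma~\ref{sptohl}.
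\end{proof}

To refine this argument, we use the following theorem of Dzhafarov and Jockusch \cite{dj}, in relativized form. If $C\not\leq_TZ$ and $D\subseteq\nat$ is arbitrary, then there is an infinite set $H$, contained in $D$ or disjoint from $D$, such that $C\not\leq_TZ\oplus H$.

\begin{thm}\label{cone}
Let $C\not\leq_TZ$. If a $Z$-computable ring $R$ has a $Z$-computable nil ideal $J$ that is not nilpotent, then $R$ has a falling sequence $G$ with $C\not\leq_TZ\oplus G$.
\end{thm}

\begin{proof}
Suppose there is no such $G$. A {\sl string} is a finite sequence $\langle y_0,\dots,y_n\rangle$ with $y_0=1$ and $y_{k+1}\in Jy_k$ for $k<n$. The strings can be enumerated computably in $Z$. A {\sl condition} is a string whose last entry is long. The string $\langle1\rangle$ is a condition. By our supposition and the remark after Lemma~\ref{long}, every condition extends to a longer condition.

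Let $\sigma$ be a condition and $\Gamma$ a Turing functional. We claim that there are a condition $\tau\supseteq\sigma$ and an $m$ such that either
\begin{enumerate}
\item $\Gamma^{Z\oplus\tau}(m)$ converges to a value other than $C(m)$, or
\item $\Gamma^{Z\oplus\rho}(m)$ diverges for every condition $\rho\supseteq\tau$.
\end{enumerate}
Suppose the claim fails. Then for each $n$, some condition extending $\sigma$ makes $\Gamma$ converge on all $m<n$. So we can find, computably in $Z$, a string $\tau_n\supseteq\sigma$ that makes $\Gamma$ converge on all $m<n$ and whose last entry $v_n$ satisfies $J^nv_n\neq0$. Let
\[
D=\{n\mid\exists m<n\ (\Gamma^{Z\oplus\tau_n}(m)\neq C(m))\},
\]
and take $H=\{h_0<h_1<\cdots\}$ from the theorem of Dzhafarov and Jockusch. If $H$ were disjoint from $D$, then $Z\oplus H$ would compute $C$. So $H\subseteq D$. We have $J^nv_{h_n}\neq0$ for all $n$, and by our supposition $Z\oplus H$ computes no falling sequence. By Lemma~\ref{long}, some $v_{h_n}$ is long. Then $\tau_{h_n}$ is a condition satisfying (1). This proves the claim.

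Applying the claim to each functional in turn gives a strictly increasing sequence of conditions whose union $G$ satisfies $C\not\leq_TZ\oplus G$. By Lemma~\ref{certify}, $G$ is falling, contrary to our supposition.
\end{proof}

\begin{cor}\label{conemodel}
For every noncomputable set $C$, there is an $\omega$-model of $\wkl+\SP+\HL$ that does not contain $C$.
\end{cor}

\begin{proof}
Jockusch and Soare \cite{js} proved that if $C\not\leq_TZ$, then every infinite $Z$-computable binary tree has a path $G$ with $C\not\leq_TZ\oplus G$. Alternating this with Theorem~\ref{cone}, build sets $Z_0\leq_TZ_1\leq_T\cdots$, none computing $C$. Arrange that every infinite binary tree computable from some $Z_n$ has a path computable from a later one. Likewise, whenever some $Z_n$ computes a ring and a nil ideal that is not nilpotent, arrange that a later one computes a falling sequence in that ring.

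The sets computable from some $Z_n$ form an $\omega$-model of $\wkl$ omitting $C$. In this model, the radical of a left Artinian ring exists by Theorem~\ref{structure}, and it is nilpotent by the construction and Lemma~\ref{falling}. So $\SP$ holds, and $\HL$ holds by Lemma~\ref{sptohl}.
\end{proof}

\section{Extensions of finite nilpotent algebras}\label{secext}

To separate $\HL$ from $\wkl$, we will build a ring as a union of finite rings. A sequence that threatens to be falling will be defeated by enlarging the current ring until one of its terms is a left linear combination of later terms. Lemma~\ref{certify} shows that this cannot always be done, since a certificate $v$ as in its first clause survives in every extension. This section describes a way to arrange the multiplication so that a suitable enlargement eventually exists. The arguments here are ordinary algebra, and we do not formalize them in a subsystem.

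Let $\F$ be the field with two elements. In this section and the next, an {\sl algebra} is a finite nilpotent associative $\F$-algebra, possibly zero. For an algebra $M$, let $M^1=\F\oplus M$ be the ring obtained by adjoining an identity, and let $\eps:M^1\to\F$ be the homomorphism with kernel $M$. Tensor products are over $\F$.

\begin{defn}
Let $M$ and $K$ be algebras, let $Q=K^1$, and let $\pi:M^1\to Q$ be a ring homomorphism. The {\sl insertion} determined by $M$ and $\pi$ sends an algebra $N$ to
\[
\Phi(N)=M\oplus(N\otimes Q),
\]
where the multiplication of $M$ is extended by the rules
\[
m(n\otimes q)=0,\qquad (n\otimes q)m=n\otimes q\pi(m),\qquad (n\otimes q)(n'\otimes q')=\eps(q)\,nn'\otimes q'
\]
for $m\in M$. A {\sl context} is a finite, possibly empty, composition of insertions.
\end{defn}

Since $\pi$ preserves nilpotence, $\eps(\pi(m))=0$ for $m\in M$, and associativity follows directly from the rules. The ideal $N\otimes Q$ and the quotient $M$ are nilpotent, so $\Phi(N)$ is an algebra. We have $\Phi(0)=M$, and an embedding $N\to N'$ induces an embedding $\Phi(N)\to\Phi(N')$. When $\pi=\eps$, the insertion is just $N\mapsto M\times N$.

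\begin{lemma}\label{context}
From a context $\Psi$ we can compute a number $d\geq1$ and vector space decompositions $\Psi(N)=\Psi(0)\oplus N^d$ such that
\begin{enumerate}
\item the embedding induced by $N\to N'$ fixes $\Psi(0)$ and acts coordinatewise on $N^d$,
\item $\Psi(0)\cdot N^d=0$, and
\item $(n,0,\dots,0)(n_1,\dots,n_d)=(nn_1,\dots,nn_d)$.
\end{enumerate}
\end{lemma}

\begin{proof}
For the empty composition take $d=1$. For a single insertion, identify $N\otimes Q$ with $N^{\dim Q}$ using a basis of $Q$ that begins with $1$. If $\Psi$ has been treated and $\Phi$ is an insertion, write
\[
\Phi(\Psi(N))=\bigl(M\oplus(\Psi(0)\otimes Q)\bigr)\oplus(N^d\otimes Q)
\]
and use the same basis. All three properties follow from the multiplication rules.
\end{proof}

We call $d$ the {\sl width} of $\Psi$. Next we iterate insertions along a tree. For $j\geq1$, let $p(j)$ be the exponent of $2$ in the prime factorization of $j$, and call $j$ a {\sl child} of $p(j)$. All that matters is that $p(j)<j$ and that every $i\geq0$ has infinitely many children.

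Fix arbitrary algebras $N_1,N_2,\dots$. We define algebras $M_0\subseteq M_1\subseteq\cdots$, subrings $Q_i\subseteq M_i^1$, and homomorphisms $\pi_i$ onto $Q_i$ that fix $Q_i$ pointwise. Start with $M_0=0$, $Q_0=\F$, and $\pi_0=\eps$. Suppose $\pi_0,\dots,\pi_{j-1}$ are defined on $M_{j-1}^1$. Let $\Lambda_j$ be the insertion determined by $M_{j-1}$ and $\pi_{p(j)}$; it depends only on $N_1,\dots,N_{j-1}$. Put
\[
P_j=N_j\otimes Q_{p(j)},\qquad M_j=\Lambda_j(N_j)=M_{j-1}\oplus P_j,\qquad Q_j=Q_{p(j)}\oplus P_j.
\]
For $i<j$, extend $\pi_i$ by making it zero on the ideal $P_j$. Let $\pi_j$ agree with $\pi_{p(j)}$ on $M_{j-1}^1$ and with the identity on $P_j$. The multiplication rules show that $\pi_j$ is a homomorphism.

Let $T=\bigcup_jM_j^1$, and identify $n\in N_j$ with $n\otimes1$. Then $T$ is generated as a ring by the $N_j$, and $\eps$ and all the $\pi_i$ are defined on $T$. For $z\in P_j$, the construction gives
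\begin{align}
uz&=\eps(u)z&&\text{for }u\in M_{j-1}^1,\label{eqleft}\\
zu&=z\pi_j(u)&&\text{for }u\in T.\label{eqright}
\end{align}
Also $\pi_{p(j)}\circ\pi_j=\pi_{p(j)}$, and $\pi_j(u)-\pi_{p(j)}(u)\in P_j$ for all $u$. By \eqref{eqleft}, $N_iN_j=0$ for $i<j$, although $N_jN_i$ may be nonzero. One-sided relations of this kind appear in Sasiada's example of a nil ring that satisfies a chain condition on annihilators but is not nilpotent \cite{hs}.

We now order the elements of $T$ by their leading terms. Using the filtration by powers of $N_j$, choose an ordered basis $B_j$ of $N_j$ such that, for each $b\in B_j$, the space $N_jb$ lies in the span of the basis elements below $b$. Define {\sl monomials} recursively: $1$ is a monomial, and so is $bm$ whenever $b\in B_j$ and $m$ is a monomial in $Q_{p(j)}$. The monomials form a basis of $T$, and each $\pi_i$ either fixes or kills each of them. A monomial $m$ has at most one letter from $B_j$. Let $m(j)$ be this letter, or $1$ if there is none, and declare $1$ to be greater than every element of $B_j$.

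For $t\geq0$ and nonzero $u\in T$, let $\nm ut$ be the lexicographically greatest of the tuples $\langle m(1),\dots,m(t)\rangle$, where $m$ ranges over the monomials occurring in $u$. Put $\nm0t=-\infty$.

\begin{lemma}\label{norm}
Let $u,u',a\in T$.
\begin{enumerate}
\item $\nm{u+u'}t\leq\max(\nm ut,\nm{u'}t)$ and $\nm{\pi_i(u)}t\leq\nm ut$.
\item If $t\leq t'$ and $\nm ut<\nm{u'}t$, then $\nm u{t'}<\nm{u'}{t'}$. Equivalently, weak inequalities at $t'$ remain true at $t$.
\item $\nm{au}t\leq\nm ut$. The inequality is strict if $u\neq0$ and $a\in P_j$ for some $j\leq t$.
\end{enumerate}
\end{lemma}

\begin{proof}
Items (1) and (2) are immediate. For (3), let $n\in N_j$ and let $m$ be a monomial. If $m\notin Q_j$, then $nm=0$ by \eqref{eqright}. If $m\in Q_{p(j)}$, then $nm$ is a sum of monomials $bm$ with $b\in B_j$. If $m=bm'\in P_j$, then $nm=(nb)m'$. In each case, every monomial of $nm$ is smaller than $m$ at position $j$ and agrees with $m$ elsewhere. This proves (3) for $a\in N_j$. The general case follows because the $N_j$ generate $T$, and every element of $P_j$ is a sum of products $nq$ with $n\in N_j$.
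\end{proof}

Fix $d\geq1$. For $y,v\in T^d$, we write $yv$ for the product of the row $y$ and the column $v$. Maps on $T$ are applied to tuples coordinatewise. The next lemma is the main step in the construction.

\begin{lemma}\label{dominate}
Suppose $z_j\in P_j^d$ for every $j\geq1$. Then there are $1\leq j<r$ such that
\begin{equation}\label{eqdom}
\nm{z_jv}j<\max_{j<l\leq r}\nm{z_lv}j\qquad\text{for every $v\in T^d$ with $z_jv\neq0$.}
\end{equation}
\end{lemma}

\begin{proof}
For $i\geq0$, let $W_i$ be the set of rows $w\in Q_i^d$ with the following property: for every $t$ there is an $r>t$ such that
\[
\nm{w\pi_i(v)}t\leq\max_{t<l\leq r}\nm{z_lv}t\qquad\text{for every }v\in T^d.
\]
By Lemma~\ref{norm}, $W_i$ is a left $Q_i$-submodule of $Q_i^d$. If $j$ is a child of $i$ and $w\in W_j$, then $\pi_i(w)\pi_i(v)=\pi_i(w\pi_j(v))$, so $\pi_i(w)\in W_i$. Hence $\eps(W_j)\subseteq\eps(W_i)$ as subspaces of $\F^d$.

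Call a row $y$ {\sl dominated at $j$} if, for some $r>j$, we have $\nm{yv}j<\max_{j<l\leq r}\nm{z_lv}j$ whenever $yv\neq0$. The rows dominated at $j$ are closed under addition. If $a\in P_j$ and $w\in W_j$, then $awv=aw\pi_j(v)$ by \eqref{eqright}, so $aw$ is dominated at $j$ by the strict inequality in Lemma~\ref{norm}. Thus every element of $P_jW_j$, the span of these rows $aw$, is dominated at $j$. It suffices to find a $j$ with $z_j\in P_jW_j$.

Choose $i$ so that $E=\eps(W_i)$ has the least possible dimension, and choose a subspace $E'$ with $\F^d=E\oplus E'$. Let $j$ be any child of $i$. By minimality, $\eps(W_j)=E$. So $\eps$ maps the submodule $W_j+Q_jE'$ onto $\F^d$. The kernel of $\eps$ on $Q_j$ is nilpotent, so Nakayama's lemma gives $Q_j^d=W_j+Q_jE'$. Multiplying by the ideal $P_j$ of $Q_j$ yields $P_j^d=P_jW_j+P_jE'$. We may therefore write
\[
z_j=a_j+z_j',\qquad a_j\in P_jW_j,\qquad z_j'=\sum_{b\in B_j}b\,w_{j,b},\qquad w_{j,b}\in Q_iE'.
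\]
Put $c_j=\sum_bb\,\eps(w_{j,b})\in N_j^d$, and let $K_j\subseteq N_j$ be the span of the entries of $c_j$.

Call a linear functional $\lambda:N_j\to\F$ {\sl admissible} if it vanishes on $K_jN_j$. We also write $\lambda$ for the map $\lambda\otimes\mathrm{id}$ from $P_j=N_j\otimes Q_i$ to $Q_i$, which is right $Q_i$-linear. Let
\[
G_j=\{\lambda(z_j')\mid\lambda\text{ is admissible}\}\subseteq Q_iE'.
\]
We claim that $G_j\subseteq W_i$ for every sufficiently large child $j$ of $i$.

Let $\lambda$ be admissible and let $v\in T^d$. Write $\pi_j(v)=\pi_i(v)+v'$ with $v'\in P_j^d$. By \eqref{eqright} and the multiplication rule in $P_j$,
\[
z_j'v=z_j'\pi_i(v)+z_j'v'=z_j'\pi_i(v)+c_jv'.
\]
The last term lies in $K_jN_j\otimes Q_i$, so $\lambda(z_j'v)=\lambda(z_j')\pi_i(v)$. Now let $t<j$. The map $\lambda$ sends each monomial $bm$ of $P_j$ to $0$ or to $m$, and $m$ agrees with $bm$ away from position $j$. So $\lambda$ does not increase $\nm{\cdot}t$. If $r$ witnesses that $a_j$ is dominated at $j$, then Lemma~\ref{norm} gives
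\[
\nm{\lambda(z_j')\pi_i(v)}t\leq\nm{z_j'v}t\leq\max(\nm{z_jv}t,\nm{a_jv}t)\leq\max_{t<l\leq r}\nm{z_lv}t.
\]
Here $r$ does not depend on $v$. It follows that a row belonging to $G_j$ for infinitely many children $j$ of $i$ belongs to $W_i$. Since $Q_i^d$ is finite, the claim follows.

Fix a child $j$ of $i$ with $G_j\subseteq W_i$. For every admissible $\lambda$,
\[
\lambda(c_j)=\eps(\lambda(z_j'))\in E\cap E'=0.
\]
So every functional vanishing on $K_jN_j$ vanishes on $K_j$, which means that $K_j\subseteq K_jN_j$. Since $N_j$ is nilpotent, $K_j=0$. Thus $\eps(w_{j,b})=0$ for every $b\in B_j$, and every functional is admissible. Using the coordinate functionals of $B_j$, we get $w_{j,b}\in G_j\subseteq W_i$. By \eqref{eqleft}, $w_{j,b}v'=0$ for all $v'\in P_j^d$, so $w_{j,b}\pi_j(v)=w_{j,b}\pi_i(v)$ for all $v$. Hence $w_{j,b}\in W_j$. Therefore $z_j'$ and $z_j$ lie in $P_jW_j$, as required.
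\end{proof}

It remains to convert \eqref{eqdom} into a linear relation. Let $U_r$ be the set of linear maps $\theta:M_r^1\to M_r^1$ such that $\nm{\theta(u)}r<\nm ur$ for all $u\neq0$. With respect to the ordered basis of monomials, these are the strictly triangular matrices, so $U_r$ is an algebra. By Lemma~\ref{norm}, left multiplication embeds $M_r$ in $U_r$, and we regard $M_r$ as a subalgebra of $U_r$.

\begin{defn}
The sequence $\langle N_1,\dots,N_r\rangle$ is {\sl $d$-complete} if for every choice of $z_1\in P_1^d$, \dots, $z_r\in P_r^d$ there is a $j<r$ such that $z_j\in U_rz_{j+1}+\dots+U_rz_r$ in the left $U_r$-module $U_r^d$.
\end{defn}

This property involves only finite objects that can be computed from $d$ and $N_1,\dots,N_r$, so it is decidable.

\begin{thm}\label{complete}
For every $d\geq1$, every infinite sequence of algebras $N_1,N_2,\dots$ has a $d$-complete initial segment.
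\end{thm}

\begin{proof}
Consider the finite sequences $\langle z_1,\dots,z_r\rangle$ with $z_l\in P_l^d$ for which \eqref{eqdom} fails for every $j<r$. They form a finitely branching tree, which has no infinite path by Lemma~\ref{dominate}. By K\"onig's lemma, there is an $r$ such that the tree has no node of length $r$. We show that $\langle N_1,\dots,N_r\rangle$ is $d$-complete.

Given $z_1,\dots,z_r$, fix $j<r$ satisfying \eqref{eqdom}. Let $V=M_r^1$. For $x\in V^{r-j}$, let $\nm xr$ be the maximum of $\nm{\cdot}r$ over the entries of $x$. Let
\[
Y=\{(z_{j+1}v,\dots,z_rv)\mid v\in V^d\}\subseteq V^{r-j}.
\]
By \eqref{eqdom}, the rule $\theta(z_{j+1}v,\dots,z_rv)=z_jv$ gives a well-defined linear map $Y\to V$. By \eqref{eqdom} and Lemma~\ref{norm}, it satisfies $\nm{\theta(x)}r<\nm xr$ for all nonzero $x\in Y$.

The sets $F_\alpha=\{x\mid\nm xr\leq\alpha\}$ form a finite chain of subspaces of $V^{r-j}$. Choose a basis of $V^{r-j}$ containing a basis of $Y$ and a basis of each $F_\alpha$. To do so, move up the chain, at each step extending first within $Y\cap F_\alpha$ and then within $F_\alpha$. Extend $\theta$ by sending the basis vectors outside $Y$ to $0$. Every nonzero $x$ is a sum of basis vectors $x'$ with $\nm{x'}r\leq\nm xr$, so we still have $\nm{\theta(x)}r<\nm xr$.

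Write $\theta(u_{j+1},\dots,u_r)=\sum_l\theta_l(u_l)$. Then each $\theta_l$ lies in $U_r$, and $z_jv=\sum_l\theta_l(z_lv)$ for all $v\in V^d$. Letting $v$ range over the columns with a single nonzero entry shows that $z_j=\sum_l\theta_lz_l$ in $U_r^d$.
\end{proof}

\section{The strength of the Hopkins--Levitzki theorem}\label{sechl}

We can now construct the ring that separates $\HL$ from $\wkl$. The separation uses growth rates. Conidis used hyperimmunity in the same way for his tree antichain theorem, a principle arising from commutative Noetherian rings; see Cervelle, Gaudelier, and Patey \cite{cgp}. In a ring with domain $\nat$, call a sequence $\seq yk$ {\sl computably bounded} if there is a computable function $f$ with $y_k\leq f(k)$ for all $k$.

\begin{thm}\label{ring}
There is a computable local ring $R$, in which every finite subset generates a finite subring, such that
\begin{enumerate}
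\item $R$ has a uniformly computable, strictly ascending chain of left ideals, and
\item no falling sequence in $R$ is computably bounded.
\end{enumerate}
\end{thm}

\begin{proof}
We use a finite injury argument to build finite rings $R_0\subsetneq R_1\subsetneq\cdots$ with union $R$. Elements are numbered as they appear, so that $R_s$ has domain $\{0,\dots,|R_s|-1\}$. Let $\seq\varphi e$ list the partial computable functions. Strategy $e$ will ensure that if $\varphi_e$ is total, then it bounds no falling sequence.

Let $X$ be the algebra with basis $x,x^2$ and $x^3=0$, and let $\Xi$ be the insertion $N\mapsto X\times N$. At the start of stage $s$, some initial segment $0,\dots,n-1$ of the strategies is {\sl present}, and each present strategy $e$ holds an insertion $\Phi_e$. The current ring is
\[
R_s=\bigl((\Xi\circ\Phi_0\circ\Xi\circ\Phi_1\circ\dots\circ\Xi\circ\Phi_{n-1})(0)\bigr)^1.
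\]
At stage $0$ no strategy is present, and $R_0=\F$. Let $\Psi_e$ be the context formed by all the insertions to the left of $\Phi_e$, and let $d_e$ be its width. These will not change as long as $e$ remains present.

A present strategy $e$ is either {\sl finished} or {\sl in round $r$} for some $r\geq1$. In round $r$, it has recorded its own algebras $N_1,\dots,N_{r-1}$, and we use the notation of Section~\ref{secext} for the objects built from them. Its insertion $\Phi_e$ is then $\Lambda_r$. It also has consecutive intervals $I_1<\dots<I_r$ of natural numbers, beginning at $0$, with
\[
|I_j|=2\,|\Psi_e(0)|\,|M_{j-1}|^{d_e}+1.
\]
It {\sl requires attention} at stage $s$ if, for every $k\in I_r$, the computation $\varphi_e(k)$ halts within $s$ steps with a value less than $|R_s|$. Finished strategies never require attention.

Stage $s$ has two steps. In the first step, the least $e$ requiring attention acts, if there is one. Say it is in round $r$. It records as $N_r$ the value at $0$ of the context formed by all the insertions to the right of $\Phi_e$. Thus
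\begin{equation}\label{eqstage}
R_s=\Psi_e(M_r)^1=\F\oplus\Psi_e(0)\oplus M_{r-1}^{d_e}\oplus P_r^{d_e}.
\end{equation}
Those insertions are deleted, and the strategies greater than $e$ are removed, along with their records. If $\langle N_1,\dots,N_r\rangle$ is not $d_e$-complete, then $e$ enters round $r+1$. Since $\Lambda_{r+1}(0)=M_r$, the ring is unchanged. If the sequence is $d_e$-complete, then $e$ becomes finished and $\Phi_e$ becomes the insertion $N\mapsto U_r\times N$. The ring then grows to $\Psi_e(U_r)^1$, by the embedding induced by $M_r\subseteq U_r$.

In the second step, let $\Theta$ be the composition of the current insertions, and let $e'$ be the least strategy that is not present. Make $e'$ present in round $1$, appending $\Xi$ and $\Phi_{e'}=\Lambda_1$ to the list of insertions. The ring grows from $\Theta(0)^1$ to $R_{s+1}=\Theta(X)^1$. In the decomposition of $\Theta(X)$ given by Lemma~\ref{context}, let $x_s=(x,0,\dots,0)$. By that lemma,
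\begin{equation}\label{eqx}
x_s^2\neq0,\qquad\text{and}\qquad yx_s=0\text{ for all $y\in R_s$ with $\eps(y)=0$.}
\end{equation}
This completes the construction. It is effective, so $R$ is a computable ring. The maps $\eps$ on the rings $R_s$ are compatible, and their union has a computable nil kernel $J$ with $R/J=\F$. So $R$ is local.

To prove (1), let
\[
L_k=\{y\in J\mid yx_s=0\text{ for all }s\geq k\}.
\]
These sets form an ascending chain of left ideals. They are uniformly computable, because by \eqref{eqx} we need only test those $s$ for which $y\notin R_s$. By \eqref{eqx} again, $x_k\in L_{k+1}\setminus L_k$.

To prove (2), we first show by induction that each strategy acts only finitely often. Once the strategies less than $e$ have stopped acting, $e$ is eventually present and is never again removed. From then on, $\Psi=\Psi_e$ and $d=d_e$ are fixed. If $e$ acted infinitely often, it would record an infinite sequence of algebras with no $d$-complete initial segment, contrary to Theorem~\ref{complete}.

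Now suppose that $\varphi_e$ is total and $y_k\leq\varphi_e(k)$ for all $k$. Consider the rounds of $e$ after it is made present for the last time. Since $|R_s|$ tends to infinity, $e$ eventually acts in every round it enters. So it becomes finished, say in round $r$. Let $j\leq r$, and let $s$ be the stage at which $e$ acts in round $j$. Then $y_k\in R_s$ for all $k\in I_j$. By \eqref{eqstage}, the additive subgroup $P_j^d$ has index $|I_j|-1$ in $R_s$. So there are $k_j<k_j'$ in $I_j$ with
\[
z_j=y_{k_j}-y_{k_j'}\in P_j^d.
\]
During the rounds of $e$, every enlargement of the ring is induced by an embedding of the argument of $\Psi$. By Lemma~\ref{context}(1), each ring element $z_j$ is therefore still represented by the same row in the summand $U_r^d$ of $\Psi(U_r)$. By $d$-completeness, some $z_j$ belongs to $U_rz_{j+1}+\dots+U_rz_r$. By Lemma~\ref{context}(3), it belongs to $Rz_{j+1}+\dots+Rz_r$. Hence $y_{k_j}=y_{k_j'}+z_j$ is a left linear combination of terms $y_k$ with $k>k_j$, and $\seq yk$ is not falling.
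\end{proof}

Recall that a Turing degree is {\sl hyperimmune} if it computes a function that is bounded by no computable function. A strictly descending chain computes a falling sequence, as in the proof of Lemma~\ref{falling}. This gives the following consequence in computable ring theory.

\begin{cor}\label{hyper}
There is a computable ring with a uniformly computable, infinite, strictly ascending chain of left ideals, in which every infinite strictly descending chain of left ideals has hyperimmune degree.
\end{cor}

Combining this with Section~\ref{secnil} proves the main result.

\begin{thm}\label{main}
Let $\mathsf P$ be either $\HL$ or $\SP$. Then $\rca+\mathsf P$ lies strictly between $\wkl$ and $\aca$. That is:
\begin{enumerate}
\item $\aca$ proves $\mathsf P$.
\item $\rca+\mathsf P$ proves $\wkl$.
\item There is an $\omega$-model of $\rca+\mathsf P$ in which $\aca$ fails.
\item There is an $\omega$-model of $\wkl$ in which $\mathsf P$ fails.
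\end{enumerate}
\end{thm}

\begin{proof}
Item (1) is Theorem~\ref{upper}. For $\SP$, item (2) is part of Theorem~\ref{wa}. For $\HL$, it follows from the theorem of Conidis \cite{conidis1} that the restriction of $\HL$ to commutative rings implies $\wkl$ over $\rca$. Item (3) is Corollary~\ref{conemodel}, with $C$ the halting set.

For (4), we use the hyperimmune-free basis theorem of Jockusch and Soare \cite{js}. It yields an $\omega$-model of $\wkl$ in which every function is bounded by a computable function; see \cite[Section VIII.2]{simpson}. This model contains the ring and the ascending chain of Corollary~\ref{hyper}, but it contains no infinite strictly descending chain of left ideals of that ring. So in the model the ring is left Artinian and not left Noetherian. Thus $\HL$ fails there, and by Lemma~\ref{sptohl} so does $\SP$.
\end{proof}

Since both separations use $\omega$-models, they persist when full induction is added to the base system. Theorem~\ref{main} does not identify $\HL$ with a previously studied combinatorial principle, and we leave the following questions open.

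\begin{question}
Does $\HL$ follow from $\wkl$ together with Ramsey's theorem for pairs? Does $\HL$ imply $\SP$ over $\rca$?
\end{question}

\end{document}
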